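\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{C}[W^{-1}]}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\slice}{\mathbin{\downarrow}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\colim}{colim}

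\title{Derived mapping spaces via the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the Derived Mapping Space Lemma of Arakawa, Carranza, and Kapulkin, which computes mapping spaces in a localization of an $\infty$-category from a resolution.
The proof applies the Yoneda lemma to two localizations: the given one, and that of the indexing category at all of its arrows.
It uses neither Kan extensions nor a comparison with a constant diagram.
As a consequence, the lemma extends to diagrams that admit no cone.
\end{abstract}

\section*{Introduction}

The localization $\gamma \colon \cC \to \CW$ of an $\infty$-category at a class of maps is defined by a universal property.
This property describes the functors out of $\CW$, but it gives no formula for the mapping spaces.

Such formulas have a long history.
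Gabriel and Zisman \cite{GZ} described the morphisms of certain $1$-categorical localizations as fractions, and Dwyer and Kan \cite{DKb} computed the mapping spaces of a localized model category from simplicial resolutions.
For $\infty$-categories, formulas in terms of fractions are due to Nuiten \cite{Nui}, Cisinski \cite[\S7.2]{Cis}, and Carranza, Kapulkin, and Lindsey \cite{CKL}.
Arakawa, Carranza, and Kapulkin \cite[Thm.~2.2]{ACK} then found one statement covering both simplicial resolutions and Cisinski's fractions.
It has since been applied in \cite{ACP} and \cite{Joy}, and the purpose of this paper is to simplify its proof.

\begin{theorem*}[Derived Mapping Space Lemma, cf.~Theorem~\ref{thm:DMSL}]
Every resolution $Y_\bullet \colon \cI \to Y \slice \cC$ of an object $Y$ in a relative $\infty$-category $(\cC, W)$ determines an equivalence
\[ \CW(X, Y) \simeq \colim_{j \in \cI} \cC(X, Y_j), \]
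natural in $X$.
\end{theorem*}

A resolution is a diagram for which $\cI$ is weakly contractible, $\gamma$ inverts the maps $Y \to Y_j$, and the right-hand side, as a functor of $X$, inverts $W$.

We know of two earlier proofs, both recorded in \cite{ACK}.
One reduces the lemma to \cite[Thm.~7.2.8]{Cis} by a cofinality argument.
The other is direct, and is the simplest we know of.
It maps the constant diagram at $Y$ to the resolution, takes colimits of representables, and applies the left Kan extension functor $\gamma_!$.
(Arakawa and Cnossen \cite{AC} have recently obtained fraction formulas by another route, but under different hypotheses, and they know of no implication in either direction.)

Our proof is the following computation, in which $i$ is any object of $\cI$ and $G$ is any presheaf on $\cC$ that inverts $W$:
\[ \Map\Big( \colim_{j} \cC(-, Y_j), G \Big) \simeq \lim_{j} G(Y_j) \simeq G(Y_i) \simeq G(Y) \simeq \Map\big( \gamma^* \CW(-, Y), G \big). \]
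The point is that the second and the last equivalence are instances of the same statement.
The last is the Yoneda lemma for the localization $\cC \to \CW$.
The second is the Yoneda lemma for $\cI \to \ast$, which is a localization by the definition of weak contractibility.
This removes three parts of the direct proof in \cite{ACK}:
\begin{itemize}
  \item the functor $\gamma_!$, together with its unit, its preservation of colimits, and its compatibility with the Yoneda embeddings \cite[Prop.~5.2.6.3]{HTT};
  \item the constant diagram, together with the computation of its colimit \cite[Cor.~4.4.4.10]{HTT};
  \item the coherence of the cone $Y \to Y_\bullet$, whose maps we use only one or two at a time.
\end{itemize}
Because of the last point, the same proof works with no cone at all (Corollary~\ref{cor:no-cone}).
In that form it computes mapping spaces into some objects that have no resolution (Example~\ref{ex:free}).

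The individual ingredients are known.
The closest precedent is the work of Nuiten \cite[\S\S2--3]{Nui}.
He characterizes derived mapping spaces by the covariant form of Proposition~\ref{prop:yoneda}, which he obtains from a Quillen equivalence.
For $W$ stable under pullback, he then verifies this property for spaces of spans, in part by contracting a category of weak equivalences.
Testing a map against local objects is the standard method of Bousfield localization \cite[\S5.5.4]{HTT}.
Our contribution is to observe that Proposition~\ref{prop:yoneda}, used twice, proves the lemma in full generality.

\paragraph{Organization and style.}
Section~\ref{sec:prelim} proves the Yoneda lemma for a localization, and Section~\ref{sec:dmsl} deduces the main theorem.
Section~\ref{sec:consequences}, which is not needed for the proof, treats diagrams without a cone.
No result of \cite{ACK} is used.
The arguments do not depend on a model of $\infty$-categories; the references we cite use quasicategories.

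\section{Preliminaries} \label{sec:prelim}

This section fixes notation and proves the one proposition that we need.

\paragraph{Size issues.}
We work in a universe in which $\cC$ and $\cI$ are small.
This is no restriction, since enlarging the universe changes neither localizations nor small colimits of $\infty$-groupoids.

\medskip
Let $\cS$ be the $\infty$-category of small $\infty$-groupoids, and let $\PSh(\cA) = \Fun(\cA^\op, \cS)$.
We write $\Map$ for mapping spaces of presheaves.
A point $x \in P(X)$ of a presheaf $P$ determines an evaluation map $\ev_x \colon \Map(P, G) \to G(X)$, which sends $\alpha$ to $\alpha(x)$.
A functor \emph{inverts} a morphism if it sends it to an equivalence.

From the foundations, we use only the Yoneda lemma \cite[\S8.3.1]{Ker} and the universal properties of limits and colimits, in the following forms.
\begin{itemize}
  \item[(Y)] For $X \in \cA$ and $G \in \PSh(\cA)$, the map $\ev_{\id_X} \colon \Map(\cA(-, X), G) \to G(X)$ is an equivalence, natural in $X$.
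  \item[(L)] Restriction along the coprojections is an equivalence $\Map(\colim_j P_j, G) \to \lim_j \Map(P_j, G)$.
  The limit of $T \in \PSh(\cI)$ is the space $\Map(\ast, T)$ of maps out of the terminal presheaf, and its projection to $T(i)$ is evaluation at the point of $\ast(i)$.
\end{itemize}

\begin{definition} \label{def:localization}
A \emph{relative $\infty$-category} $(\cC, W)$ is an $\infty$-category with a subcategory $W$.
Its \emph{localization} is a functor $\gamma \colon \cC \to \CW$ such that, for every $\cD$, restriction along $\gamma$ identifies $\Fun(\CW, \cD)$ with the full subcategory of $\Fun(\cC, \cD)$ on the functors inverting $W$.
An $\infty$-category $\cI$ is \emph{weakly contractible} if $\cI \to \ast$ is a localization of $(\cI, \cI)$.
\end{definition}

We omit $\gamma$ when applying it to objects and morphisms.
Call a presheaf on $\cC$ \emph{homotopical} if it inverts $W$.
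For $\cD = \cS^\op$, Definition~\ref{def:localization} says that $\gamma^*$ identifies $\PSh(\CW)$ with the full subcategory of homotopical presheaves.
In particular, a homotopical presheaf inverts every morphism that $\gamma$ inverts.
For $X \in \cC$, we have the homotopical presheaf
\[ H_X = \gamma^* \CW(-, X), \]
with its point $\id_X \in H_X(X)$.

\begin{proposition}[Yoneda lemma for a localization] \label{prop:yoneda}
If $G$ is homotopical, then
\[ \ev_{\id_X} \colon \Map(H_X, G) \to G(X) \]
is an equivalence.
\end{proposition}
\begin{proof}
Write $G \simeq \gamma^* G'$.
Since $\gamma^*$ is fully faithful, the claim is (Y) for the presheaf $G'$ on $\CW$.
\end{proof}

The following well-known fact is a special case.

\begin{corollary} \label{cor:contractible}
If $\cI$ is weakly contractible and $T \in \PSh(\cI)$ inverts every arrow, then each projection $\lim T \to T(i)$ is an equivalence.
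\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:yoneda} to the localization $\cI \to \ast$, for which $H_i$ is the terminal presheaf.
\end{proof}

\section{The Derived Mapping Space Lemma} \label{sec:dmsl}

Fix a relative $\infty$-category $(\cC, W)$, an object $Y$, and a functor $Y_\bullet \colon \cI \to Y \slice \cC$.
Write $s_j \colon Y \to Y_j$ for its value at $j$, and put
\[ F = \colim_{j \in \cI} \cC(-, Y_j) \in \PSh(\cC), \]
with coprojections $\iota_j \colon \cC(-, Y_j) \to F$.
The following conditions abstract the properties of a simplicial resolution in a model category.

\begin{definition}[{\cite[Def.~2.1]{ACK}}] \label{def:resolution}
The functor $Y_\bullet$ is a \emph{resolution} of $Y$ if:
\begin{itemize}
  \item[(R1)] $\cI$ is weakly contractible;
  \item[(R2)] $\gamma$ inverts every $s_j$;
  \item[(R3)] $F$ is homotopical.
\end{itemize}
\end{definition}

Given a resolution and an object $i \in \cI$, let $e_i = \iota_i(s_i) \in F(Y)$.
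By (R3) and Proposition~\ref{prop:yoneda}, there is a map $\Phi_i \colon H_Y \to F$, unique up to homotopy, with $\Phi_i(\id_Y) \simeq e_i$.

\begin{theorem}[Derived Mapping Space Lemma] \label{thm:DMSL}
For every resolution $Y_\bullet$ of $Y$ and every $i \in \cI$, the map
\[ \Phi_i \colon \gamma^* \CW(-, Y) \to \colim_{j \in \cI} \cC(-, Y_j) \]
is an equivalence in $\PSh(\cC)$.
\end{theorem}
\begin{proof}
Let $G$ be homotopical, and define $T \in \PSh(\cI)$ by $T(j) = \Map(\cC(-, Y_j), G) \simeq G(Y_j)$.
For an arrow $u \colon j \to k$ we have $Y_u s_j \simeq s_k$, so $G$ inverts $Y_u$ by (R2).
Thus $T$ inverts every arrow.
Now $\ev_{e_i}$ is the composite
\begin{equation} \label{eq:chain} \tag{$\ast$}
\Map(F, G) \longrightarrow \lim T \longrightarrow T(i) \longrightarrow G(Y_i) \xrightarrow{\ s_i^* \ } G(Y).
\end{equation}
These four maps are equivalences by (L), by (R1) and Corollary~\ref{cor:contractible}, by (Y), and by (R2), respectively.
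Since $\ev_{e_i} \simeq \ev_{\id_Y} \circ \Phi_i^*$, Proposition~\ref{prop:yoneda} shows that
\[ \Phi_i^* \colon \Map(F, G) \to \Map(H_Y, G) \]
is an equivalence.
Taking $G = H_Y$ gives a map $\Psi$ with $\Psi \Phi_i \simeq \id$.
Then $\Phi_i \Psi \Phi_i \simeq \Phi_i$, and taking $G = F$, as (R3) allows, gives $\Phi_i \Psi \simeq \id$.
\end{proof}

\begin{remark}
Our $\Phi_i$ is the map of the same name in \cite[Thm.~2.2]{ACK}.
That map is defined by a naturality square for the unit of $\gamma_! \dashv \gamma^*$.
The square says that its composite with the canonical map $\cC(-, Y) \to H_Y$ is $\phi_i = \iota_i \circ (s_i)_*$.
It therefore sends $\id_Y$ to $\phi_i(\id_Y) = e_i$, which determines it up to homotopy.

The same adjunction relates the two proofs.
Our claim that $\Phi_i^*$ is an equivalence for all homotopical $G$ is equivalent to the claim, proved in \cite{ACK}, that $\gamma_! \phi_i$ is an equivalence.
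There, $\phi_i$ is analyzed as the colimit of all the maps $(s_j)_*$.
In \eqref{eq:chain}, its two factors $\iota_i$ and $(s_i)_*$ are treated separately.
\end{remark}

\begin{remark}
Up to duality, Cisinski's theorem \cite[Thm.~7.2.8]{Cis} is the case in which $\cI$ has an initial object that $Y_\bullet$ sends to $\id_Y$.
Here we follow the account in \cite[Rem.~2.4]{ACK}; we have not compared our argument directly with Cisinski's proof of this case.
\end{remark}

\section{Consequences} \label{sec:consequences}

We first make explicit the familiar description of $\Phi_i$ in terms of fractions.

\begin{corollary} \label{cor:fractions}
Let $Y_\bullet$ be a resolution of $Y$.
For all $i, j \in \cI$ and all $f \colon X \to Y_j$ in $\cC$, we have $\Phi_i(s_j^{-1} f) \simeq \iota_j(f)$.
Consequently, every morphism $X \to Y$ of $\CW$ is homotopic to one of the form $s_j^{-1} f$.
\end{corollary}
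\begin{proof}
An arrow $j \to k$ gives $e_j \simeq e_k$, and $\cI$ is connected, so $e_i \simeq e_j$.
The equivalence $s_j^* \colon F(Y_j) \to F(Y)$ sends $\Phi_i(s_j^{-1})$ to $e_i$ and $\iota_j(\id_{Y_j})$ to $e_j$.
Hence $\Phi_i(s_j^{-1}) \simeq \iota_j(\id_{Y_j})$, and applying $f^*$ gives the formula.
Every component of $F(X)$ contains a point $\iota_j(f)$, so the last claim follows from Theorem~\ref{thm:DMSL}.
\end{proof}

The next result is a corollary of the proof of Theorem~\ref{thm:DMSL}.
There, the maps $s_j$ served only to show that the maps $Y_u$ are inverted, and to pass from $Y_i$ to $Y$.
We can therefore omit them from the statement.

\begin{corollary} \label{cor:no-cone}
Let $\cI$ be weakly contractible, and let $Y_\bullet \colon \cI \to \cC$ be a functor such that $\gamma$ inverts $Y_u$ for every arrow $u$.
Suppose that $F = \colim_j \cC(-, Y_j)$ is homotopical.
Then, for every $i \in \cI$, the map
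\[ \gamma^* \CW(-, Y_i) \to F \]
that sends $\id_{Y_i}$ to $\iota_i(\id_{Y_i})$ is an equivalence.
\end{corollary}
\begin{proof}
For homotopical $G$, the presheaf $T$ inverts every arrow by hypothesis.
So the first three maps of \eqref{eq:chain} are again equivalences, and their composite is evaluation at $\iota_i(\id_{Y_i})$.
The rest of the proof of Theorem~\ref{thm:DMSL} applies with $Y_i$ in place of $Y$.
\end{proof}

One could also prove this by adapting the argument of \cite{ACK}, using the full statement of \cite[Cor.~4.4.4.10]{HTT}.
A classical computation \cite{DKa} shows that it covers cases which Theorem~\ref{thm:DMSL} does not.

\begin{example} \label{ex:free}
Let $M$ be the free monoid and $\Gamma$ the free group on two letters $a, b$.
Let $\cC$ be the category with one object $Y$ and endomorphism monoid $M$, and let $W = \cC$.

The object $Y$ has no resolution.
Indeed, the homotopy category of $\CW$ is the one-object groupoid $\Gamma$.
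If there were a resolution, Corollary~\ref{cor:fractions} would give $s, f \in M$ with $ab^{-1} = s^{-1} f$.
Then $sa = fb$ in $M$, which is impossible, as these words end in different letters.

On the other hand, let $\cI$ be the category with object set $\Gamma$ and one arrow $g \to mg$ for each $g \in \Gamma$ and $m \in M$.
Let $Y_\bullet \colon \cI \to \cC$ send this arrow to $m$.
The category $\cI$ is free on the Cayley graph of $\Gamma$, so its nerve has the homotopy type of this graph, which is a tree.
Thus $\cI$ is weakly contractible.

The colimit in $\cS$ of a diagram of sets is the classifying space of its category of elements \cite[Cor.~3.3.4.6]{HTT}.
For $F(Y)$, this category has objects $(g, x) \in \Gamma \times M$ and arrows $(g, x) \to (mg, mx)$.
The element $c = g^{-1} x$ is constant along arrows, and the full subcategory on the objects with a given $c$ has the initial object $(c^{-1}, 1)$.
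Hence $F(Y) \simeq \Gamma$, with $M$ acting by right multiplication.
This action is by bijections, so $F$ is homotopical, and Corollary~\ref{cor:no-cone} shows that $\CW(Y, Y)$ is the discrete space $\Gamma$.
\end{example}

\end{document}
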